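# Gravitational waves from inspiraling compact binaries: A scaling law for the fitting factor of post-Newtonian templates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically when post-Newtonian (pN) templates can detect a circular inspiral. For any noise curve and any pN order $n/2\ge1$, the globally maximized fitting factor of a light binary depends on the masses through one variable, $\kappa\propto v^{n-4}/\eta$, uniformly in the mass ratio $\eta$. We find the exact tail of this law, and show that for signals from black hole perturbation theory large $\kappa$ means failure at any total mass. The 2-pN templates are the marginal case. We also establish in which sense test-mass signals can replace comparable-mass ones.

## I. INTRODUCTION

Interferometric detectors now observe compact binaries routinely, and searches are being extended to subsolar masses, very unequal masses and lower frequencies. Light systems are sought by matched filtering with truncated pN waveforms. The fraction of the signal-to-noise ratio that a template family recovers is its fitting factor $FF$ [1].

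For which masses is a given pN order enough? Droz and Poisson [2] compared 2-pN templates numerically with signals from black hole perturbation theory. Droz [3] mapped the region $FF>90\%$ for three noise curves. He also argued that test-mass signals remain a good substitute at comparable masses, because his results did not change when $\eta$ was removed from the template coefficients.

Later numerical comparisons covered higher orders and other approximants [4,5]. The phase is now known to 4.5-pN order [6], the test-mass flux to 22-pN order [7], and individual test-mass modes to 500-pN order [8]. Fitting factors, however, are still computed case by case. The analytic criteria either count missing wave cycles [9] or expand in the waveform error [10]. Cycle counting ignores the error that a biased template can absorb. The expansion fails when the residual phase is large, and it says nothing about distant templates. We know of no analytic determination of the global maximum.

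Here we obtain one, with the following results.

1. For every noise curve, $FF=\Phi(\kappa)+o(1)$ as the total mass tends to zero, uniformly in $\eta$ (Theorem 1).
2. For a regular band and the dominant harmonic, $FF\sim C|\kappa|^{-1/N}$ at large $\kappa$. Here $N$ is the number of template parameters and $C$ is explicit (Theorem 2).
3. For the exact test-mass signal, large $\kappa$ forces $FF$ to be small in the strong field as well (Theorem 3).
4. At low mass, the test-mass 2-pN problem reproduces the physical one up to a shift of $1/\eta$ by $0.14$, provided the templates are also test-mass templates. Otherwise its fitting factor tends to zero (Theorem 4).

Section II defines the signals and templates, and Section III collects three estimates. Section IV contains the main results, Section V treats the test-mass approximation, and Section VI concludes. We set $G=c=1$.

## II. MEASURING THE QUALITY OF A TEMPLATE FAMILY

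### A. The fitting factor

Fix a frequency $f_0$ and put
$$s=\tfrac13\ln(f/f_0),\qquad D=d/ds,\qquad \mathcal D=D(D-3)=9f^2\,d^2/df^2 .$$
A noise spectral density $S(f)$ defines a weight $w(s)\propto f^{-4/3}/S(f)$. We assume only that $w$ is integrable, and normalize $\int w\,ds=1$. With the common factor $f^{-7/6}$ removed from the signal $h$ and the templates $t$,
$$FF=\sup_t\frac{|\int w\,h\,\bar t\,ds|}{\|h\|\,\|t\|},\qquad \|h\|^2=\int w|h|^2ds. \tag{1}$$
We call $w$ *regular* if it is Lipschitz with compact support. In that case $K$ denotes the smallest interval containing the support.

### B. The reference signal

Consider a nonspinning binary with total mass $M$ and $\eta=m_1m_2/M^2$. Put
$$v=(\pi Mf_0)^{1/3},\qquad u=ve^s,\qquad u_m=(2/m)^{1/3}u .$$
As in [2,3], we use the adiabatic stationary-phase signal, with finitely many multipoles in the amplitude:
$$h=\sum_mB_m(u_m)e^{i\psi_m},\qquad \psi_m(f)=\tfrac m2\psi(2f/m)+\text{const},\qquad \mathcal D\psi=\frac{15}{16}\frac{g(u,\eta)}{\eta u^5}. \tag{2}$$
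The amplitudes are bounded and vanish beyond the innermost stable orbit, $u_m=1/\sqrt6$. As $u\to0$ we have $B_2\to1$, $DB_2\to0$, and $B_m\to0$ for $m\neq2$, uniformly in $\eta$. The *dominant signal* keeps only $m=2$.

For the *test-mass signal*,
$$g=(1-6u^2)(1-3u^2)^{-3/2}/\mathcal F(u).$$
Here $\mathcal F>0$ is the Teukolsky flux to infinity, summed over all multipoles and divided by its quadrupole value. For the *physical signal*, $g$ has its full dependence on $\eta$.

We take as given that the pN expansion [6,11,12] is asymptotic:
$$g=g_n+a_{n+1}u^{n+1}+O(u^{n+3/2}),\qquad g_n=\sum_{j\le n}a_j(\eta,\ln u)\,u^j. \tag{3}$$
This is assumed uniformly in $\eta$, and also after up to three applications of $D$. The $a_j$ are polynomials, free of logarithms for $j\le5$. One has $a_0=1$, $a_1=0$, and
$$a_2=\tfrac{743}{336}+\tfrac{11}4\eta,\qquad a_3=-4\pi,\qquad a_4=\tfrac{3058673}{1016064}+\tfrac{5429}{1008}\eta+\tfrac{617}{144}\eta^2,$$
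$$a_5=-\tfrac{7729\pi}{672}\left(1-\tfrac{1092}{7729}\eta\right).$$
For the test-mass signal, $\eta=0$ in these coefficients.

We consider any $n\ge2$ for which the highest power of $\ln u$ in $a_{n+1}$ has a coefficient with no zero on $0\le\eta\le1/4$. The list above verifies this for $n=2,3,4$. For the test-mass signal the condition is simply $a_{n+1}\not\equiv0$.

### C. The templates

The templates are $t=e^{i\psi'}$, where $\psi'$ solves (2) with $g_n$ in place of $g$ and with parameters $v'>0$ and $0<\eta'\le1/2$. The two integration constants are the phase and time of coalescence. The templates may be cut off at $u'=v'e^s=1/\sqrt6$. For $n=4$ these are the 2-pN templates of [2,3].

Allowing $\eta'>1/4$ is a known device [5]. If one insists on $\eta'\le1/4$, Theorems 1 and 2 hold for $\eta$ bounded away from $1/4$.

*Test-mass templates* have $\eta'=0$ inside $g_n$. A *matched pair* is either the physical signal with the full templates, or the test-mass signal with test-mass templates.

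For $n\ge3$ we also allow one aligned-spin parameter $\chi'\in[-1,1]$, as in [13]. It adds $113\chi'/12$ to $a_3$, and adds to the higher coefficients smooth terms that vanish at $\chi'=0$. Set
$$(N,J)=(4,\{0,2\})\ \text{without spin},\qquad (N,J)=(5,\{0,2,3\})\ \text{with spin}.$$

For every template, $\mathcal D\psi'$ lies in a fixed finite-dimensional space $V$, spanned by functions $s^ie^{(j-5)s}$ with $j\le n$. Let $\psi^0$ be the template with the true masses and no spin. For a matched pair, (3) gives
$$\mathcal D(\psi-\psi^0)=\kappa\,[e^{(n-4)s}+o(1)],\qquad \kappa=\frac{15}{16}\,\frac{a_{n+1}(\eta,\ln v)\,v^{n-4}}{\eta}. \tag{4}$$
The error tends to zero with $v$, in $C^3$ on compact sets and uniformly in $\eta$. Note that $e^{(n-4)s}\notin V$.

Choose $E$ with $\mathcal DE=e^{(n-4)s}$, and define the scaling function
$$\Phi(\kappa)=\sup_{c,\,c_j\in\mathbb R}\Big|\int w\,\exp i\Big(\kappa E+ce^{3s}+\sum_{j\in J}c_je^{(j-5)s}\Big)ds\Big|. \tag{5}$$
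The free functions in (5), together with the constants, span the kernel of the $N$th-order operator
$$P=\mathcal D\prod_{j\in J}(D+5-j).$$
We have $PE=p\,e^{(n-4)s}$ with $p=\prod_{j\in J}(n+1-j)$.

## III. ESTIMATES FOR THE OVERLAP

We use van der Corput's lemma [14]. If $|R^{(d)}|\ge\lambda$ on an interval and $d\ge2$, then
$$\Big|\int be^{iR}\Big|\le C_d\lambda^{-1/d}(\sup|b|+\operatorname{Var}b).$$

**Lemma 1.** *Suppose $\lambda_k\to\infty$ and $\mathcal DR_k/\lambda_k$ converges, locally uniformly on an open interval, to an analytic function $G\not\equiv0$. For integrable $b$, the integrals $\int be^{iR_k}$ then tend to zero, uniformly over subintervals.*

*Proof.* Approximate $b\,ds$ in $L^1$ by a step function of $f$ times $df$, with compact support avoiding the zeros of $G$. On each step, apply van der Corput's lemma with $d=2$ in the variable $f$. ∎

Next define
$$\Psi_N(y)=\int_{-\infty}^\infty\exp i\Big(\tau^N+\sum_{j=1}^{N-2}y_j\tau^j\Big)d\tau,\qquad \Pi_N=\sup_{y\in\mathbb R^{N-2}}|\Psi_N(y)|.$$
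Up to normalization these are the Pearcey and swallowtail integrals of diffraction theory [15]. Van der Corput's lemma with $d=N-1$ bounds the part $|\tau|>T$ by $CT^{-1/(N-1)}$, uniformly in $y$. Hence $\Pi_N$ is finite.

**Lemma 2.** *Let $b_k$ be supported in $K$ and converge to $b$ in Lipschitz norm. Let $\lambda_k\to\infty$ and $R_k/\lambda_k\to Q$ in $C^d$ near $K$, with $d\ge2$. Put $I_k=\int b_ke^{iR_k}$.*

*(a) If $DQ,\dots,D^dQ$ have no common zero in $K$, then $I_k=O(\lambda_k^{-1/d})$.*

*(b) Let $d=N$ and $PQ\ne0$ on $K$. Then $DQ,\dots,D^{N-1}Q$ have at most one common zero $s_0$ in $K$. If there is one, then*
$$|I_k|=\mu_k\big[\,|b(s_0)\Psi_N(y_k)|+o(1)\big],\qquad \mu_k=\Big(\frac{N!}{\lambda_k|PQ(s_0)|}\Big)^{1/N}.$$
*Here $y_{k,j}=\pm\mu_k^jD^jR_k(s_k)/j!$, with the sign of $PQ$, and $s_k\to s_0$ is the zero of $D^{N-1}R_k$.*

*Proof.* (a) Divide $K$ into intervals on each of which one derivative of $Q$ stays away from zero. If it is the first derivative, integrate by parts. Otherwise use van der Corput's lemma.

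(b) The operator $P/D$ is a product of $N-1$ real first-order factors $D-\alpha=e^{\alpha s}De^{-\alpha s}$. By Rolle's theorem, $DQ$ therefore has at most $N-1$ zeros, counted with multiplicity. This proves uniqueness. At $s_0$ we have $D^NQ=PQ$.

By (a), the part of $I_k$ outside a small fixed neighborhood of $s_0$ is $O(\lambda_k^{-1/(N-1)})=o(\mu_k)$. Inside, put $s=s_k+\mu_k\tau$. The $(N-1)$st derivative of the phase with respect to $\tau$ is at least a constant times $|\tau|$ in modulus. So $|\tau|>T$ contributes $O(\mu_kT^{-1/(N-1)})$.

On $|\tau|\le T$ the phase equals a constant plus $\pm(\tau^N+\sum y_{k,j}\tau^j)+o(1)$, and the amplitude tends to $b(s_0)$. Let $k\to\infty$ and then $T\to\infty$. ∎

The last lemma removes the nonlinear dependence on the template masses. For $j\le3$, let $\theta_j=15a_jv^{j-5}/16\eta$ be the coefficient of $e^{(j-5)s}$ in $\mathcal D\psi^0$. Define $\theta_j'$ in the same way for $\psi'$, and put $\Delta=(\theta_j-\theta_j')_{j\in J}$.

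**Lemma 3.** *Let $\psi^0$ be a nonspinning template with $\eta$ bounded away from $1/2$. For small $v$ and $v'$,*
$$\mathcal D(\psi^0-\psi')=\sum_{j\in J}\Delta_je^{(j-5)s}+O\big((v+v')|\Delta|\big) \tag{6}$$
*in $C^3$ on compact sets. Every $\Delta=o(v^{\max J-5}/\eta)$ is realized by a template that depends continuously on $\Delta$, and any such template has $v'/v\to1$.*

*Proof.* The ratio $\theta_2/\theta_0^{3/5}$ is proportional to $\eta^{-2/5}a_2(\eta)$. For $\eta\le1/2$ its logarithmic derivative lies between $-2/5$ and $-4/241$. Hence the map $(\ln v,\ln\eta)\mapsto(\ln\theta_0,\ln\theta_2)$ is bi-Lipschitz. The spin is then fixed linearly by $\theta_3'$. This gives the last assertion.

Suppose $\theta_0'/\theta_0$ or $\theta_2'/\theta_2$ lies outside $[1/2,2]$. Then $|\Delta|\ge\max(\theta_2,\theta_2')/2$. The terms with $j\notin J$ are $O(v\theta_2+v'\theta_2')$, so (6) holds.

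Otherwise $\ln(v'/v)$ and $\ln(\eta'/\eta)$ are bounded and are $O(|\Delta|/\theta_2)$. If there is a spin, $\chi'=O(|\Delta|/|\theta_3|)$. The terms with $j\notin J$ have derivatives $O(v|\theta_{\max J}|)$ with respect to these variables. The mean value theorem gives (6). ∎

## IV. RESULTS

### A. The scaling law

**Theorem 1.** *For every noise curve and every matched pair,*
$$\lim_{M\to0}\ \sup_{0<\eta\le1/4}\big|FF-\Phi(\kappa)\big|=0. \tag{7}$$
*The function $\Phi$ is even and continuous, with $\Phi(0)=1$. It satisfies $0<\Phi(\kappa)<1$ for $\kappa\ne0$, and tends to zero as $|\kappa|\to\infty$.*

*Proof.* Evenness follows by complex conjugation, continuity by dominated convergence, and decay by Lemma 1. Positivity holds because the integral in (5), as a function of $c$, is the Fourier transform of a nonzero function of $f$.

Suppose $\Phi(\kappa)=1$. Along a maximizing sequence the $c_j$ are bounded by Lemma 1. Then $c$ is bounded by the Riemann–Lebesgue lemma, so the supremum is attained. The maximizing phase is analytic and constant modulo $2\pi$ on a set of positive measure. It is therefore constant, and applying $P$ gives $\kappa=0$.

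To prove (7), take any sequence of binaries with $v\to0$ and any sequence of templates. We pass to subsequences freely. By dominated convergence, $h$ may be replaced by $e^{i\psi}$ with an error $o(1)$. Put $R=\psi-\psi'$ and
$$\lambda=|\kappa|+\|\mathcal D(\psi^0-\psi')\|_V,$$
with any norm on $V$.

*Case $\lambda\to\infty$.* By (4), $\mathcal DR/\lambda$ converges to an analytic function. The limit is nonzero because $e^{(n-4)s}\notin V$. Lemma 1 shows that the overlap integral $I$ tends to zero. A template cutoff does not change the conclusion: the normalized overlap is at most $\min(\|t\|,|I|/\|t\|)\le|I|^{1/2}$.

*Case $\lambda$ bounded.* Then $\kappa$ and $\Delta$ are bounded. By Lemma 3, $v'\to0$, so the cutoff recedes to infinity. Equations (4) and (6) show that $R$ equals a phase of the form (5), plus a constant, plus a term that tends to zero locally uniformly.

In both cases the overlap is at most $\Phi(\kappa)+o(1)$.

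For the lower bound we may assume that $\kappa$ converges, since otherwise $\Phi(\kappa)\to0$ along a subsequence. Choose fixed, nearly optimal $c,c_j$ for the limiting value. Lemma 3 supplies templates that realize them. ∎

### B. The tail

When $\Phi$ is small, (7) does not give the size of $FF$. To find it we use a regular weight and a bank whose templates satisfy $u'\le x_n$ on $K$.

For nonspinning 2-pN templates we take $x_4=1/\sqrt6$, which admits every template that spans the band. In general, $x_n\le1/\sqrt6$ is any constant such that $\partial_ug_n>0$ on $(0,x_n]$ for all template parameters. Such a constant exists because $a_2>0$.

**Theorem 2.** *For regular $w$, as $|\kappa|\to\infty$,*
$$\Phi(\kappa)\sim C|\kappa|^{-1/N},\qquad C=\Pi_N\max_s\ w(s)\Big(\frac{N!}{p}\,e^{(4-n)s}\Big)^{1/N}. \tag{8}$$
*For a matched pair with the dominant signal and this bank, $FF/\Phi(\kappa)\to1$ as $M\to0$, uniformly in $\eta$.*

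The exponent is thus set by the number of template parameters. It does not depend on the pN order.

*Proof.* Bounded $\kappa$ is covered by the proof of Theorem 1. Let $v\to0$ and $|\kappa|\to\infty$. We show that $|\kappa|^{1/N}FF\to C$. The first and third steps below, with the error terms omitted, also prove (8).

Write $R$ as the solution for $\mathcal DR$ with zero initial data at $s=0$, plus $ce^{3s}$ and an irrelevant constant.

*Upper bound when $v'\to0$.* Put $\lambda=|\kappa|+|\Delta|+|c|$. By (4) and (6), a subsequence of $R/\lambda$ converges in $C^N$ to a nonconstant function $Q\in\xi E+\ker P$, where $\xi=\lim\kappa/\lambda$.

If $\xi=0$, then $DQ$ is a nonzero solution of a linear equation of order $N-1$. So $DQ,\dots,D^{N-1}Q$ have no common zero. Whenever there is no common zero, Lemma 2(a) bounds the overlap by $O(\lambda^{-1/(N-1)})=o(|\kappa|^{-1/N})$.

In the remaining case Lemma 2(b) applies, with
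$$\lambda|PQ(s_0)|\sim|\kappa|\,p\,e^{(n-4)s_0}.$$
It bounds the overlap by $(C+o(1))|\kappa|^{-1/N}$.

*Upper bound when $v'\to v_\infty>0$.* Put $\lambda=\theta_0+\theta_0'+|c|$, so that $\lambda/|\kappa|\to\infty$. A subsequence of $R/\lambda$ converges to $Q$ with
$$e^{5s}\mathcal DQ=\alpha-\alpha'g_n(v_\infty e^s),\qquad \alpha,\alpha'\ge0. \tag{9}$$
If $\alpha=\alpha'=0$, then $DQ$ is a nonzero multiple of $e^{3s}$. Otherwise we claim that (9) has no triple zero in $K$.

This is clear if $\partial_ug_n>0$, or if $\alpha'=0$. For the full 2-pN bank, two cases remain.

- If $\alpha=0$, use $g_4\ge1-4\pi u^3>0$ for $u\le1/\sqrt6$.
- If $\alpha$ and $\alpha'$ are both positive, then $\eta'=O(\eta v^5)\to0$. At $\eta'=0$, the derivative $\partial_ug_4=u(2a_2-12\pi u+4a_4u^2)$ has only simple zeros, since $144\pi^2>32a_2a_4$.

Hence $DQ,\dots,D^4Q$ have no common zero. Lemma 2(a) gives an overlap $O(\lambda^{-1/4})=o(|\kappa|^{-1/N})$.

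*Lower bound.* Let $s_0$ attain the maximum in (8). Fix $y$, and put $\mu=(N!\,e^{(4-n)s_0}/p|\kappa|)^{1/N}$. We seek a template with
$$D^jR(s_0)=\operatorname{sgn}(\kappa)\,j!\,y_j\mu^{-j}\quad(1\le j\le N-2),\qquad D^{N-1}R(s_0)=0. \tag{10}$$
By Lemma 3, every bounded value of $(\Delta,c)/\kappa$ is available.

The map from this vector to the left sides of (10), divided by $\kappa$, is continuous. It converges uniformly on bounded sets to an affine map. That map is invertible, because an element of $\ker P$ is fixed up to a constant by its first $N-1$ derivatives at $s_0$. The right sides of (10), divided by $\kappa$, tend to zero. Brouwer's fixed point theorem therefore provides a solution.

By Lemma 2(b), its overlap is $\mu[w(s_0)|\Psi_N(y)|+o(1)]$. Taking the supremum over $y$ completes the proof. ∎

### C. Arbitrary total mass

In the strong field (3) no longer describes the signal. We use instead the following fact, proved in the Appendix.

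**Lemma 4.** *The total flux $\mathcal F(u)$ is real analytic on $0<u<1/\sqrt3$. Its multipole sum converges exponentially, locally uniformly in $u$.*

Let $M_{\max}$ be any mass for which $w$ has positive weight below the cutoff of the dominant harmonic.

**Theorem 3.** *Take the test-mass signal, any noise curve, and any templates with $\mathcal D\psi'\in V$. For each $\epsilon>0$ there is a constant $\kappa_\epsilon$ such that*
$$FF<\epsilon\quad\text{whenever}\quad M\le M_{\max}\ \text{ and }\ |\kappa|\ge\kappa_\epsilon .$$

*Proof.* Take a sequence with $|\kappa|\to\infty$. If $v\to0$, the first case in the proof of Theorem 1 applies, with $\psi^0$ the test-mass template. Otherwise we may assume $v\to v_\infty>0$, and hence $\eta\to0$. By (2),
$$\eta\,\mathcal D\psi_m=\tfrac{15}{16}(m/2)^{8/3}u^{-5}g(u_m). \tag{11}$$
By Lemma 4 these functions are analytic below their cutoffs.

None of them agrees with an element of $V$ on an interval. Such an identity would continue to $s\to-\infty$ and would force $a_{n+1}=0$ in (3). Also, no two of them agree on an interval, because their leading terms as $s\to-\infty$ differ.

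The amplitudes $B_m$ converge in $L^2(w)$. Apply Lemma 1 to $\psi_m-\psi'$, with $\lambda=1/\eta+\|\mathcal D\psi'\|_V$. It shows that the overlap of each harmonic with the template tends to zero.

Applied to $\psi_m-\psi_{m'}$, Lemma 1 shows that the cross terms in $\|h\|^2$ tend to zero. So $\liminf\|h\|\ge\lim\|B_2\|$. This is positive because $B_2$ is analytic below the cutoff and not identically zero. Template cutoffs are handled as before. ∎

### D. The 2-pN templates

Table I lists the consequences for nonspinning templates. The power laws hold under the hypotheses of Theorem 2.

| Order | Size of $\kappa$ | $FF$ as $M\to0$ at fixed $\eta$ |
|---|---|---|
| 1 pN | $v^{-2}/\eta$ | $\propto M^{1/6}$ |
| 1.5 pN | $v^{-1}/\eta$ | $\propto M^{1/12}$ |
| 2 pN | $1/\eta$ | a limit strictly between 0 and 1 |
| 2.5 pN and higher | $v^{n-4}/\eta$, up to logarithms | $\to1$ |

*Table I. The fitting factor of light binaries.*

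For the physical signal, the 2-pN limit is $\Phi(\kappa_0/\eta_{\rm eff})$, where
$$\kappa_0=\frac{15}{16}\cdot\frac{7729\pi}{672}\approx33.87,\qquad \frac1{\eta_{\rm eff}}=\frac1\eta-\frac{1092}{7729}. \tag{12}$$
Lowering the mass therefore cannot rescue a very unequal binary. For the test-mass signal, Theorem 3 shows that the whole region $FF\ge90\%$ with $M\le M_{\max}$ lies above one positive mass ratio.

In terms of the chirp mass $\mathcal M$, bounded $\kappa$ means
$$\eta\gtrsim(\pi\mathcal Mf_0)^{5(n-4)/[3(n+1)]},$$
up to logarithms. The estimate $\eta_{\min}\propto(\pi\mathcal Mf)^{5/3}$ of [3] has the exponent of the limit $n\to\infty$. At 2-pN order the exponent is zero.

We can also give a guarantee that does not depend on the shape of the noise. Suppose the band lies in $[f_1,10f_1]$, and put $y=(f/f_1)^{1/3}$. For $n=4$ we may take $E=-\frac13\ln y$. Let
$$\rho(y)=\ln y+A_1y^{-5}+A_2y^{-3}+A_3y^3$$
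be stationary at $y=1.10$, $1.41$ and $1.88$. These three linear conditions give
$$A_1=-0.577914,\qquad A_2=1.187535,\qquad A_3=-0.029441 .$$
By the Rolle argument in Lemma 2 there are no other stationary points. The extreme values are therefore among the following.

| $y$ | 1 | 1.10 | 1.41 | 1.88 | $10^{1/3}$ |
|---|---|---|---|---|---|
| $\rho$ | 0.58018 | 0.58950 | 0.58099 | 0.58976 | 0.57942 |

Thus $|\rho-0.5846|<0.0052$ on the band. Use $-\kappa(\rho-0.5846)/3$ as the phase in (5). Since $0.0052\,\kappa_0/3<0.059$, we obtain
$$\lim_{M\to0}FF\ \ge\ \cos(0.059/\eta_{\rm eff}) \tag{13}$$
whenever the argument is below $\pi/2$. For every such detector, the limit exceeds $97\%$ for $1\le m_1/m_2\le1.7$, and exceeds $90\%$ for $1\le m_1/m_2\le5.5$.

Adding a multiple of the same phase to an arbitrary trial phase in (5) gives
$$|\Phi(\kappa)-\Phi(\tilde\kappa)|\le0.059\,|\kappa-\tilde\kappa|/\kappa_0. \tag{14}$$

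## V. VALIDITY OF THE TEST-MASS APPROXIMATION

Reference [3] filtered the test-mass signal with both types of nonspinning 2-pN templates and found the same fitting factors. At low mass the two procedures separate, and only one of them represents the physical problem.

**Theorem 4.** *Let $M\to0$.*

*(a) With test-mass templates, the test-mass signal gives $FF\to\Phi(\kappa_0/\eta)$. This is the physical limit with $\eta_{\rm eff}$ replaced by $\eta$. For a band of at most one decade, the two limits differ by less than $0.009$ at every mass ratio.*

*(b) With the full 2-pN templates, the test-mass signal gives $FF\to0$, for every noise curve and uniformly in $\eta$. For regular $w$, the dominant signal, the bank of Theorem 2 and fixed $\eta<0.149$, $FF$ is asymptotic to a positive constant times $M^{1/6}$.*

*Proof.* Part (a) follows from Theorem 1, (12) and (14).

For (b), let $\psi^0$ be the test-mass template with the true masses, and define $\lambda$ as in Theorem 1. It suffices to show that $\lambda\to\infty$ for every sequence of templates.

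Suppose $\lambda$ is bounded. Then $\theta_j'/\theta_j=1+O(\eta v^2)$ for $j=0,2,3$. Put $\sigma=924/743$, so that $a_2(\eta')=a_2(0)(1+\sigma\eta')$. The identity
$$\theta_2^3/(\theta_0\theta_3^2)=a_2^3/a_3^2$$
gives $(1+\sigma\eta')^3=1+O(\eta v^2)$. Hence $\eta'=O(\eta v^2)$. But $\theta_3/\theta_0^{2/5}\propto\eta^{-3/5}$ gives $\eta'/\eta\to1$, a contradiction.

For $\eta<0.149$ there is a unique $\eta_1<1/2$ with $\eta_1(1+\sigma\eta_1)^{-5/2}=\eta$. The full template $\psi^1$ with $\eta'=\eta_1$ and $v'=v(1+\sigma\eta_1)^{-1/2}$ reproduces $\theta_0$ and $\theta_2$ exactly. Its residual is
$$\mathcal D(\psi-\psi^1)=\kappa_1[e^{-2s}+o(1)],\qquad \kappa_1=-\frac{15\pi}{4\eta v^2}\Big[1-(1+\sigma\eta_1)^{-3/2}\Big].$$
This has the form (4) with $n=2$. The proof of Theorem 2, based at $\psi^1$, gives $FF\sim C|\kappa_1|^{-1/4}$, where $C$ is given by (8) with $n=2$ and $N=4$. Finally, $|\kappa_1|^{-1/4}\propto v^{1/2}\propto M^{1/6}$. ∎

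Part (b) includes the interval $0.06\le\eta\le0.1$ that [3] regarded as safe. It does not contradict the numerical values found there. It shows that their agreement cannot persist to low masses.

## VI. CONCLUSIONS

For light binaries, the two-dimensional maps of [3] reduce to one function of one variable, for every noise curve. The same law covers higher pN orders and templates with a spin parameter. Second order is the lowest that keeps a nonzero fraction of the signal as $M\to0$, and 2.5-pN order is the lowest that keeps all of it. No fixed order survives $\eta\to0$ at any fixed total mass.

These conclusions assume the adiabatic signal (2) and the standard expansion (3). Theorems 1, 2 and 4 are asymptotic, and we have not computed the constant in Theorem 3. They do not replace numerical work at a few solar masses in a ground-based detector, where the best-fit mass ratio is still strongly biased [2].

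## APPENDIX: PROOF OF LEMMA 4

Set $M=1$, $z=1-2/r$ and $r_*=r+2\ln(r/2-1)$. Let $X_{\rm in}\sim e^{-i\omega r_*}$ at the horizon and $X_{\rm up}\sim e^{i\omega r_*}$ at infinity solve the Regge–Wheeler equation
$$\partial_{r_*}^2X+\big[\omega^2-z\big(l(l+1)/r^2-6/r^3\big)\big]X=0,$$
and let $W$ be their Wronskian.

The flux is $\sum_l\sum_{m=1}^l|Z_{lm}|^2/2\pi\omega^2$ with $\omega=mu^3$. Each $Z_{lm}$ is a linear combination of $X_{\rm in}/W$ and $\partial_rX_{\rm in}/W$ at $r=u^{-2}$ [12,16]. Near any $u_0\in(0,1/\sqrt3)$ the coefficients are analytic in $u$ and grow at most polynomially in $l$.

Each mode is analytic near $u_0$, since $W\neq0$ at real $\omega\ne0$. It therefore suffices to prove that
$$(|X_{\rm in}|+|\partial_rX_{\rm in}|)/|W|\le e^{-cl} \tag{A1}$$
for large $l$, all $1\le m\le l$, and complex $|u-u_0|<\delta$. The series of terms $Z_{lm}(u)\overline{Z_{lm}(\bar u)}/\omega^2$ then converges uniformly. Related resonance-free regions are obtained by semiclassical methods in [17].

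**Reduction.** Put
$$L=l+\tfrac12,\qquad b=\omega/L,\qquad b_0=mu_0^3/L,\qquad x=\ln(r-2),\qquad X=r^{1/2}Y.$$
With primes now denoting $x$-derivatives,
$$Y''=[L^2q+U]Y,\qquad q=z-b^2r^2,\qquad U=-\tfrac{15}4z(1-z).$$
Let $x_0>0$ correspond to $r_0=u_0^{-2}$. For $b=b_0$ we have $q(x_0)\ge1-3u_0^2>0$. The function $q$ has two real zeros, $x_-<0$ and $x_+>x_0$, with $e^{x_-}\asymp b_0^2$ and $b_0e^{x_+}\asymp1$. Also
$$q'=(2z/r)(1-b^2r^3).$$
On the real axis put $\nu=z+b_0^2r^2$. All constants below are uniform in $0<b_0\le u_0^3$.

We use the Liouville–Green theorem in the following form [18]. Suppose that along a path $x(t)$ running to infinity, $\tilde q=q\,(dx/dt)^2$ avoids $(-\infty,0]$. Then the solution recessive at that end is a multiple of $q^{-1/4}\exp(\mp L\int q^{1/2}dx)$. The relative errors in it and in its derivative are $O(\mathcal V/L)$ when this is small, where
$$\mathcal V=\int\big|q^{-1/4}(q^{-1/4})''-Uq^{-1/2}\big|\,|dx|.$$

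Our paths have the form $x=t+i\varepsilon\zeta(t)$ with $\varepsilon$ small and fixed. For $b=b_0$ they satisfy
$$\tilde q=q+i\varepsilon(\zeta q'+2\dot\zeta q)+O(\varepsilon^2\nu). \tag{A2}$$
We show that $\tilde q$ stays at distance at least $c\varepsilon\nu$ from $(-\infty,0]$. This property survives the change $b=b_0(1+O(\delta))$ when $\delta\ll\varepsilon$.

**Outer solution.** For $t\ge x_0$, let $\zeta$ rise from 0 to 1 on a fixed short interval on which $q\ge c$, and equal 1 afterwards.

Where $q\ge\varepsilon\nu$, the real part of (A2) gives the required distance. Where $q<\varepsilon\nu$, we have
$$b_0^2r^3>(r-2)\frac{1-\varepsilon}{1+\varepsilon}>1+c.$$
So $q'\le-c\nu$ there, and the imaginary part gives the distance.

On this path $\mathcal V=O(\int\nu^{-1/2}dt)=O(\ln L)$, and $X_{\rm up}$ is recessive. Matching to $e^{i\omega r_*}$ gives, at $x_0$,
$$\frac{Y_{\rm up}'}{Y_{\rm up}}=-L\sqrt q\,(1+o(1)),\qquad |X_{\rm up}|\asymp|b|^{1/2}e^{L\operatorname{Re}\Sigma},$$
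where
$$\Sigma=ibr_*(x_0)+\int(\sqrt q+ibr)\,dx .$$
For $b=b_0$, deforming the path to the real axis gives $\operatorname{Re}\Sigma=\int_{x_0}^{x_+}\sqrt q\,dx\ge c$.

The integrand of $b\,\partial_b\Sigma$ is $O(|br|)$ for $t\le x_+$ and $O(|br|^{-1})$ for $t\ge x_+$. Its integral is therefore bounded, and $\Sigma(b)-\Sigma(b_0)=O(\delta)$. For small $\delta$ it follows that $|X_{\rm up}(x_0)|\ge e^{cL}$.

**Inner solution.** We show that $\operatorname{Re}(Y_{\rm in}'/Y_{\rm in})>0$ at $x_0$.

Choose a small fixed $\gamma>0$ so that $x_-+2\gamma\le-c$. The function $\ln(z/b_0^2r^2)$ has derivative $1-3z$, so it is concave. It vanishes at $x_-$ and is at least $x_0$ at $x_0$. Hence $q\ge c\nu$ on $[x_-+\gamma,x_0]$.

Take $\zeta=0$ for $t\ge x_-+2\gamma$ and $\zeta=t-x_--\gamma-1$ for $t\le x_-+\gamma$, joined smoothly. The error bound in (A2) holds because $\zeta^2e^t=O(b_0^2)$.

Where $q<\varepsilon\nu$, we have $\zeta\le-1$, $\dot\zeta=1$ and $q'\ge cz$. Since $z=(\nu+q)/2$, it follows that
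$$\zeta q'+2q\le-cz+2q\le-c'\nu .$$
The path is therefore admissible, and $Y_{\rm in}\propto e^{-2i\omega x}(1+O(e^x))$ is recessive along it. Here $\mathcal V=O(\int z\nu^{-3/2}dt)=O(1/b_0)$, so the error is $O(1/|\omega|)$. This proves the claim when $|\omega|$ exceeds a large constant $\omega_1$.

For $|\omega|\le\omega_1$, put $\tilde x=x+2\ln L$. As $L\to\infty$ the equation tends to
$$Y''=(e^{\tilde x}/2-4\omega^2)Y.$$
The suitably normalized Frobenius solution $Y_{\rm in}$ tends to the Bessel function $I_{-4i\omega}(\sqrt2\,e^{\tilde x/2})$, uniformly in $\omega$. At a large fixed $\tilde x$ its logarithmic derivative has positive real part. From that point to $x_0$ we have $\operatorname{Re}(L^2q+U)>0$. So $\operatorname{Re}(\bar YY')$ increases, and the claim follows.

**Conclusion.** Let $\beta_{\rm in}$ and $\beta_{\rm up}$ be the two logarithmic derivatives $Y'/Y$ at $x_0$. Then
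$$W=X_{\rm in}X_{\rm up}(\beta_{\rm up}-\beta_{\rm in})/r_0 .$$
We have shown that $\operatorname{Re}\beta_{\rm in}>0$, $\operatorname{Re}\beta_{\rm up}\le-cL$ and $\beta_{\rm up}=O(L)$. Hence the left side of (A1) at $r_0$ is $O(1/|X_{\rm up}|)=O(e^{-cL})$.

By Gronwall's inequality, moving from $r_0$ to $u^{-2}$ costs at most a factor $O(Le^{C\delta L})$. Taking $\delta$ small proves (A1). ∎
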